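# On the number of numerical Bogomolov sheaves and of maps of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We first prove that a compact Kähler manifold carries only finitely many numerical Bogomolov sheaves, that is, saturated line subsheaves of $\Omega^p$ of numerical dimension $p$. Such sheaves may define foliations without compact leaves. On a projective manifold of degree $d$ and Picard number $\rho$ there are at most $(1+2d^3)^\rho$ of them for each $p$.

We then consider all maps of general type, in Campana's sense, from a fixed projective pair $(X,D)$. Their number is at most $(2v)^{cv}$, where $v$ is the volume of an adjoint divisor and $c$ depends only on $\dim X$. Finiteness follows for every compact complex manifold.

## 0. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n$, and let $D$ be a reduced simple normal crossing (snc) divisor, possibly zero. A saturated rank one subsheaf $L\subset\Omega^p_X(\log D)$, $1\le p\le n$, is a line bundle. Its positivity is limited by the theorem of Bogomolov and Sommese (see [Bog], [Cam1], [Cam2]).

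**Theorem 0.1.** *a) $\kappa(L)\le p$.*

*b) If a system $|mL|$ defines a map $f:X\dashrightarrow Y$ onto a variety of dimension $p$, then $L=f^*K_Y$ on a dense open set.*

If $\kappa(L)=p$, then $L$ is called a *Bogomolov sheaf*. These sheaves correspond to the fibrations of $(X,D)$ whose orbifold base is of general type. Campana asked the following ([Cam2], Question 3.15).

**Question 0.2.** *Is the set of Bogomolov sheaves of $(X,D)$ finite?*

Maehara [Mae], combined with effective birationality of pluricanonical maps, gives finiteness of the dominant maps from a variety to varieties of general type, up to birational equivalence. Bartsch, Javanpeykar and Rousseau [B-J-R] recently extended this to all maps of general type from an algebraic pair. This answers Question 0.2 for algebraic varieties. We go beyond their theorem in three directions: transcendental foliations, estimates, and non-algebraic manifolds.

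Theorem 0.1(a) remains true for $D=0$ with the numerical dimension in place of $\kappa$ ([Mou], [Bou2]). The extremal sheaves were named numerical Bogomolov sheaves by Wu [Wu] and are studied in [P-R-T]. We use a definition which is at least as wide. Fix a Kähler form $\omega$. A saturated pseudo-effective line subsheaf $L\subset\Omega^p_X$ is a *numerical Bogomolov sheaf* if
$$\limsup_{\varepsilon\to0}\ \varepsilon^{\,p-1-n}\operatorname{vol}(c_1(L)+\varepsilon\omega)=\infty. \tag{1}$$
These sheaves need not come from maps. For example, a compact irreducible quotient of the $n$-dimensional polydisc has $2^n-1$ tautological ones, and only $K_X$ among them is a Bogomolov sheaf. So finiteness theorems for maps do not apply to them.

In Section 1 we show that a numerical Bogomolov sheaf is determined by its real Chern class. The proof combines Demailly's integration by parts [Dem] with the Monge–Ampère method of [Mou] and [Bou2].

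Section 2 contains the main result, Theorem 2.1: **a compact Kähler manifold has only finitely many numerical Bogomolov sheaves.** The same theorem answers Question 0.2 for Kähler pairs. Theorem 2.2 gives a completely explicit bound in the projective case. No birational boundedness is used. The numerical statements are proved only for $D=0$.

In Sections 3 and 4 we estimate the number of all maps of general type, including those with disconnected fibres (Theorem 4.1). Here the finiteness is due to [B-J-R], and the estimate is our contribution. Estimates for compact targets of general type are given in [Kan], [Hei] and [Gue-Pir]. We know of none for varying logarithmic or orbifold targets of higher dimension. Section 5 treats arbitrary compact complex manifolds.

All varieties are complex. We use the following notation:

- $dd^c=\frac{i}{2\pi}\partial\bar\partial$;
- $[\vartheta]=i^{p^2}\vartheta\wedge\bar\vartheta$ for a $(p,0)$-form $\vartheta$;
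- $T_{ac}$ is the absolutely continuous part of a positive $(1,1)$-current $T$;
- $\rho$ is the Picard number of $X$;
- $W^p_m=H^0(X,S^m\Omega^p_X(\log D))$.

## 1. Rigidity of Bogomolov sheaves

The principal statement of this section is Theorem 1.1. We normalize $\int_X\omega^n=1$ and recall three facts.

a) The volume of a pseudo-effective class $\beta$ is the supremum of $\int_XT_{ac}^n$ over the closed positive currents $T\in\beta$ ([Bou1]).

Suppose $L$ has numerical dimension at least $p$ in the sense of [Bou2] and [Wu]. Then there are $c>0$ and positive currents $T_\varepsilon\in c_1(L)+\varepsilon\omega$ with $\int (T_\varepsilon)_{ac}^p\wedge\omega^{n-p}\ge c$. Hence $\operatorname{vol}(c_1(L)+2\varepsilon\omega)\ge c\varepsilon^{n-p}$, and (1) holds. In particular (1) holds if $\kappa(L)=p$.

b) (Boucksom's degenerate Calabi–Yau theorem [Bou1].) Every pseudo-effective class $\beta$ contains a closed positive current $T$ with $T_{ac}^n=\operatorname{vol}(\beta)\,\omega^n$ almost everywhere.

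c) For a fixed constant $C$, the quasi-plurisubharmonic functions $u$ with $dd^cu\ge-C\omega$ and $\sup u=0$ are bounded in $L^1(X)$.

**Theorem 1.1.** *Let $1\le k\le p<n$. Let $L_1,\dots,L_r$ be line bundles with the same pseudo-effective real Chern class $\alpha$. Suppose that there are morphisms $\theta_i:L_i\to\Omega^p_X$ whose images are linearly independent at some point. If $r>\binom{n-k}{p-k}$, then*
$$\operatorname{vol}(\alpha+\varepsilon\omega)=O(\varepsilon^{\,n-k+1})\qquad(\varepsilon\to0).$$

We also write $\alpha$ for a smooth representative of the class. By the $\partial\bar\partial$-lemma, each $L_i$ has a smooth metric with curvature $\alpha$. Let $\vartheta_i(x)$ be the image of a unit vector of $L_{i,x}$. Then $\eta_i=[\vartheta_i]$ is a well defined smooth $(p,p)$-form. The proof rests on the following lemma.

**Lemma 1.2.** *Let $T=\alpha+\varepsilon\omega+dd^cu\ge0$, with $u\le0$. Then*
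$$\int_Xe^u\,T_{ac}\wedge\eta_i\wedge\omega^{n-p-1}\le\varepsilon\int_X\eta_i\wedge\omega^{n-p}.$$

*Proof of Lemma 1.2.* For a smooth real function $\varphi$ and a holomorphic $p$-form $\vartheta$, differentiation gives
$$dd^c\big(e^\varphi[\vartheta]\big)=e^\varphi\Big(dd^c\varphi\wedge[\vartheta]+\tfrac1{2\pi}[\partial\vartheta+\partial\varphi\wedge\vartheta]\Big). \tag{2}$$
The product of the last term with $\omega^{n-p-1}$ is nonnegative.

On a coordinate ball write $\omega=dd^cw$ and $\eta_i=e^{\varphi_0}[\vartheta]$, where $\vartheta$ is holomorphic and $dd^c\varphi_0=\alpha$. The function $\psi=\varphi_0+\varepsilon w+u$ is plurisubharmonic. Its standard regularizations $\psi_j$ decrease to $\psi$. By Lebesgue's differentiation theorem, the semipositive forms $dd^c\psi_j$ converge to $T_{ac}$ almost everywhere.

Apply (2) to $\varphi_j=\psi_j-\varepsilon w$. For a test function $\chi\ge0$ on the ball we obtain
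$$\int\chi e^{\varphi_j}dd^c\psi_j\wedge[\vartheta]\wedge\omega^{n-p-1}\le\int e^{\varphi_j}[\vartheta]\wedge(dd^c\chi+\varepsilon\chi\omega)\wedge\omega^{n-p-1}.$$
Fatou's lemma on the left and dominated convergence on the right give
$$\int\chi e^{u}T_{ac}\wedge\eta_i\wedge\omega^{n-p-1}\le\int e^{u}\eta_i\wedge(dd^c\chi+\varepsilon\chi\omega)\wedge\omega^{n-p-1}.$$
Sum over a partition of unity. The terms with $dd^c\chi$ cancel, and $e^u\le1$. ∎

*Proof of Theorem 1.1.* Let $0<\varepsilon\le1$. All constants below are positive and independent of $\varepsilon$. By b), choose $T=\alpha+\varepsilon\omega+dd^cu\ge 0$ with $\sup u=0$ such that the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $T_{ac}$ with respect to $\omega$ satisfy
$$\lambda_1\cdots\lambda_n=\operatorname{vol}(\alpha+\varepsilon\omega)\quad\text{almost everywhere.} \tag{3}$$

At a point $x$ take a unitary coframe diagonalizing $T_{ac}$. For $\vartheta=\sum_{|I|=p}\vartheta_Idz_I$ we have
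$$T_{ac}\wedge[\vartheta]\wedge\omega^{n-p-1}=\frac{(n-p-1)!}{n!}\,Q(\vartheta)\,\omega^n,\qquad Q(\vartheta)=\sum_I\Big(\sum_{j\notin I}\lambda_j\Big)|\vartheta_I|^2 .$$

Fix a closed ball $B$ on which the $\vartheta_i$ are linearly independent. There $|\sum a_i\vartheta_i|^2\ge c\sum|a_i|^2$.

Exactly $\binom{n-k}{p-k}$ sets $I$ contain $\{n-k+1,\dots,n\}$. So for $x\in B$ there is a unit vector $a\in\mathbb C^r$ such that $\sum a_i\vartheta_i$ has coefficient zero at all these $I$. Every other $I$ satisfies $\sum_{j\notin I}\lambda_j\ge\lambda_{n-k+1}$. By the Cauchy–Schwarz inequality,
$$c\,\lambda_{n-k+1}\le Q\Big(\sum a_i\vartheta_i\Big)\le\sum_iQ(\vartheta_i).$$
Lemma 1.2 now gives $\int_Be^u\lambda_{n-k+1}\,\omega^n\le C\varepsilon$.

Moreover $\int_X\lambda_n\omega^n\le n\int_XT\wedge\omega^{n-1}\le C$, and $\int_X|u|\,\omega^n\le C$ by c). Thus the nonnegative function
$$\varepsilon^{-1}e^u\lambda_{n-k+1}+\lambda_n+|u|$$
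has bounded integral over $B$. It is therefore at most a constant $C'$ at some point where (3) holds. At this point $\lambda_{n-k+1}\le C'e^{C'}\varepsilon$ and $\lambda_n\le C'$. By (3),
$$\operatorname{vol}(\alpha+\varepsilon\omega)\le\lambda_{n-k+1}^{\,n-k+1}\lambda_n^{\,k-1}\le C''\varepsilon^{\,n-k+1}.\qquad∎$$

**Remark.** The condition on $r$ is sharp. Take the product of a $k$-fold $Y$ of general type with a torus, and let all $L_i$ be the pull-back of $K_Y$.

**Corollary 1.3.** *Two numerical Bogomolov sheaves in $\Omega^p_X$ with the same real Chern class are equal.*

*Proof.* For $p=n$ both are $K_X$. For $p<n$, distinct saturated line subsheaves are independent at a general point. Theorem 1.1 with $k=p$ and $r=2$ would then contradict (1). ∎

For ordinary Bogomolov sheaves there is a geometric argument, which allows a boundary.

**Proposition 1.4.** *Two Bogomolov sheaves $L,L'\subset\Omega^p_X(\log D)$ with the same real Chern class are equal.*

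*Proof.* We may assume $p<n$. Choose $m$ so that $|mL|$ and $|mL'|$ define maps $f$ and $f'$ with images of dimension $p$. Let $\mu:X'\to X$ be a Kähler modification resolving both base loci, with an snc divisor $D'\supset\mu^{-1}(D)$.

Let $Y$ be the image of $f$ and let $Z\subset X'$ be a component of a general fibre. Near $Z$, the map $f$ is a submersion on $X'$ and on every stratum of $D'$ meeting $Z$. So $f^*K_Y$ is a subbundle of $\Omega^p_{X'}(\log D')$ there. By Theorem 0.1(b), $\mu^*L$ maps into this subbundle, and not identically to zero on $Z$. Hence $\mu^*L|_Z$ has degree at most $0$ with respect to a Kähler form. The same is then true of $\mu^*L'|_Z$.

Now $m\mu^*L'=f'^*\mathcal O(1)+E$, with $E$ effective and $Z\not\subset E$. So $f'$ is constant on $Z$. Thus $\ker df=\ker df'$ at a general point. By Theorem 0.1(b), $L$ and $L'$ agree on a dense open set, and they are equal because they are saturated. ∎

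## 2. Finiteness, and an explicit estimate

**Theorem 2.1.** *Let $X$ be a compact Kähler manifold.*

*a) $X$ has only finitely many numerical Bogomolov sheaves.*

*b) For every snc divisor $D$, the pair $(X,D)$ has only finitely many Bogomolov sheaves.*

*Proof.* The $\omega$-degrees of the line subsheaves of a fixed vector bundle are bounded above by its maximal slope. So the class of each sheaf in question contains a closed positive current of uniformly bounded mass. These classes form a bounded subset of $H^2(X,\mathbb R)$. They are integral, hence finite in number. Now apply Corollary 1.3 and Proposition 1.4 for each $p$. ∎

Let now $X$ be projective, and let $H$ be a base point free divisor with $H^n>0$. Put
$$A=K_X+D+(n+2)H .$$
General sections $x_0,\dots,x_n$ of $H$ define a generically finite morphism $X\to\mathbb P^n$. Its ramification divisor belongs to $|K_X+(n+1)H|$, so $A-H$ is effective.

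Put $t_i=x_i/x_0$. For $J\subset\{1,\dots,n\}$ with $|J|=n-p$, the twisted form $x_0^{n+2}dt_J$ is regular. Exterior multiplication by it defines
$$\ell_J:\Omega^p_X(\log D)\to\mathcal O_X(A). \tag{4}$$
The direct sum of the maps $\ell_J$ is injective.

**Theorem 2.2.** *Let $H$ be very ample and put $\delta=A\cdot H^{n-1}$. For each $p$, the number of Bogomolov sheaves in $\Omega^p_X(\log D)$ is at most*
$$(1+2\delta^{3/2})^{\rho}.$$
*If $D=0$, the same bound holds for numerical Bogomolov sheaves. In this case it is at most $(1+2d^3)^\rho$, where $d=H^n$.*

We may assume $n\ge2$. Write $\deg P=P\cdot H^{n-1}$, and note that $\delta\ge1$. We use a packing argument, as Kani [Kan] did for curves. It requires one lemma.

**Lemma 2.3.** *For pseudo-effective classes $P,P'\in N^1(X)_{\mathbb R}$,*
$$|P\cdot P'\cdot H^{n-2}|\le\delta\,\deg P\,\deg P'.$$

*Proof of Lemma 2.3.* By continuity and bilinearity we may take prime divisors. Restrict them to a general surface section $S$. It then suffices to treat irreducible curves $C,C'$ on $S$.

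A general projection $\pi:S\to\mathbb P^2$ is finite, birational on $C\cup C'$, and étale at the general points of these curves. So $\pi^*\pi(C)=C+R$, where $R\ge0$ does not contain $C'$. This gives
$$C\cdot C'\le\deg C\,\deg C'.$$

If $C\ne C'$, then $C\cdot C'\ge0$ and we are done. The divisor $K_S+4H$ is effective of degree at most $\delta$. So the inequality just proved gives $(K_S+4H)\cdot C\le\delta\deg C$. By adjunction,
$$C^2\ge-2-K_S\cdot C\ge-\delta\deg C.\qquad∎$$

*Proof of Theorem 2.2.* On $N^1(X)_{\mathbb R}$ define the seminorm
$$\|M\|=\inf\{\deg P+\deg P' : M=P-P',\ \ P,P'\text{ pseudo-effective}\}.$$
Then $|\deg M|\le\|M\|$, and $|M^2\cdot H^{n-2}|\le\delta\|M\|^2$ by Lemma 2.3. If $M\ne0$, the Hodge index theorem shows that $\deg M$ and $M^2\cdot H^{n-2}$ are not both zero. So $\|\cdot\|$ is a norm, and nonzero integral classes have norm at least $\delta^{-1/2}$.

Each sheaf $L$ under consideration maps nontrivially to $\mathcal O(A)$ by (4). Hence $\|L\|=\deg L\le\delta$. By Section 1, different sheaves have different classes. The open balls of radius $\frac12\delta^{-1/2}$ about these classes are disjoint, and lie in the ball of radius $\delta+\frac12\delta^{-1/2}$ about $0$. Comparing volumes gives the bound.

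If $D=0$ and $g$ is the sectional genus, then $2g\le(d-1)(d-2)$. Therefore $\delta=2g-2+3d\le d^2$. ∎

## 3. Pluricanonical forms of a subfield

In this section and the next, $X$ is projective. Up to birational equivalence of the target, a dominant rational map from $X$ is the same as a subfield $\mathbb C\subset F\subset\mathbb C(X)$. Let $p\ge1$ be its transcendence degree. Put
$$\omega_F=\Lambda^p\Omega_{F/\mathbb C},\qquad R_m(F)=\omega_F^{\otimes m}\cap W^p_m .$$
We say that $F$ is *of general type for $(X,D)$* if, for some $m$, the ratios of nonzero elements of $R_m(F)$ generate a field of transcendence degree $p$. Let $\mathcal G(X,D)$ be the set of these fields. It contains $\mathbb C(V)$ whenever $X\setminus D\to V$ is a dominant morphism to a smooth variety of log general type.

The next lemma is a form of Campana's construction of the orbifold base ([Cam1], [Cam2]). We include the proof because the fibres may be disconnected and we need a local statement.

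**Lemma 3.1.** *Every $F$ has a smooth projective model $f:X\dashrightarrow Y$, dominating any given projective model, and a divisor $\Delta$ on $Y$ with the following properties.*

*1) $\Delta$ has snc support and coefficients in $\{1-1/e:e\ge1\}\cup\{1\}$.*

*2) $R_m(F)=H^0(Y,\lfloor m(K_Y+\Delta)\rfloor)$ for all $m$.*

*3) Let $g:Y\to T$ be a morphism such that $g\circ f$ is a morphism, and let $U\subset T$ be open. An element of $\omega_F^{\otimes m}$ is a section of $\lfloor m(K_Y+\Delta)\rfloor$ over $g^{-1}(U)$ if and only if it is a section of $S^m\Omega_X^p(\log D)$ over $(g\circ f)^{-1}(U)$.*

*Proof.* For a prime divisor $E\subset X$, the restriction of $\operatorname{ord}_E$ to $F$ is either trivial or $e_E$ times a divisorial valuation. On a given model, only finitely many $E$ have image of codimension at least two. Extract the corresponding valuations. Then every $E$ dominates $Y$ or a prime divisor of $Y$, and this persists on higher models.

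For a prime divisor $G\subset Y$, let $e_G$ be the minimum of $e_E$ over the $E\not\subset D$ dominating $G$. Put $e_G=\infty$ if there is no such $E$. By generic smoothness $e_G=1$ for almost all $G$. Define $\Delta=\sum(1-1/e_G)G$. Since $e_G$ depends only on the valuation, a further log resolution gives 1).

Let $E$ dominate $G$. At a general point of $E$ there are local analytic coordinates in which $E=\{z_1=0\}$, $G=\{y_1=0\}$ and
$$f=(z_1^{e_E},z_2,\dots,z_p). \tag{5}$$
Write $s=\phi\,(dy_1\wedge\dots\wedge dy_p)^m$. By (5), $s$ is a section of $S^m\Omega_X^p(\log D)$ along $E$ exactly when
$$\operatorname{ord}_G\phi\ge-m(1-1/e_E)\ \text{ if }E\not\subset D,\qquad \operatorname{ord}_G\phi\ge-m\ \text{ if }E\subset D.$$
Divisors dominating $Y$ impose no condition.

It remains to consider a divisor $G$ dominated by no divisor of $X$. It is dominated by a divisor on a log resolution of $f$. Logarithmic forms pull back to logarithmic forms. So the same calculation shows that $\operatorname{ord}_G\phi\ge-m$ whenever $s$ is logarithmic on $X$.

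All these conditions concern generic points of divisors, and they can be restricted to the divisors whose image meets $U$. This proves 3). Taking $T$ to be a point gives 2). ∎

Thus $F\in\mathcal G(X,D)$ if and only if $K_Y+\Delta$ is big. We shall use two known theorems.

**Theorem 3.2** (Hacon–McKernan–Xu [H-M-X], Theorem 1.3). *Fix a dimension $p$ and a set $I\subset[0,1]$ satisfying the descending chain condition. There is an $m$ such that $|\lfloor m(K_Y+\Delta)\rfloor|$ is birational for every projective log canonical pair of dimension $p$ with coefficients in $I$ and with $K_Y+\Delta$ big.*

**Theorem 3.3** (Campana [Cam1]; Fujino [Fuj], Theorem 1.1). *Let $(Y,\Delta)$ be a projective log canonical pair and $g:Y\to T$ a surjective morphism to a smooth projective curve. If $l\ge1$ and $l(K_Y+\Delta)$ is Cartier, then $g_*\mathcal O_Y(l(K_Y+\Delta))\otimes\omega_T^{-l}$ is weakly positive. In particular its degree is nonnegative.*

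By Lemma 3.1 and Theorem 3.2 we can fix an integer $m=m(n)$ such that
$$\text{every }F\in\mathcal G(X,D)\text{ is generated by the ratios of elements of }R_m(F). \tag{6}$$

## 4. On the number of maps of general type

Let $H$ be base point free with $H^n>0$, and let $A$ be as in Section 2. Put $v=\operatorname{vol}(A)$, so that $v\ge1$.

**Theorem 4.1.** *There is a constant $c$, depending only on $n$, such that*
$$\#\,\mathcal G(X,D)\le(2v)^{cv}.$$

The proof occupies most of this section. We parametrize fields by an algebraic set each of whose components accounts for one field. Bandman and Dethloff counted maps to a fixed canonically polarized manifold in this way. We need the following consequence of their form of Bézout's theorem ([Ban-Det], Sublemma in Section 1).

**Lemma 4.2.** *A subset of $\mathbb C^N$ defined by equations of degree at most $a$, where $a\ge1$, has at most $a^N$ irreducible components.*

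Fix $p$ and write $W=W^p_m$. The system $|mA|$ defines a generically finite map. Its image has degree at most $m^nv$ and, being nondegenerate, at least $h^0(mA)-n$. By (4), the space $W$ embeds in a sum of copies of $H^0(mA)$ whose number is bounded in terms of $n$. Hence
$$\dim W^{p+1}\le c_1(n)\,v. \tag{7}$$

Call $s=(s_0,\dots,s_p)\in W^{p+1}$ a *frame* if
$$s_0=h\,(du)^m\ne0,\qquad s_i=u_is_0\ \ (1\le i\le p),\qquad du=du_1\wedge\dots\wedge du_p,$$
where $u_i,h\in\mathbb C(X)$ and $h$ is algebraic over $\mathbb C(u_1,\dots,u_p)$. The frame determines these functions.

Put $F_s=\mathbb C(u_1,\dots,u_p,h)$. Then $s\in R_m(F_s)^{p+1}$, so $F_s\in\mathcal G(X,D)$. Let $e(s)$ be the degree of the hypersurface in $\mathbb C^{p+1}$ dominated by $(u,h)$.

**Lemma 4.3.** *Put $b=m(p+1)+2$.*

*1) Every frame satisfies $e(s)\le(mb+1)^nv$.*

*2) The frames with $e(s)=e$ form a union of at most*
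$$\binom np\big(b(e+1)^{p+2}\big)^{\dim W^{p+1}}$$
*irreducible locally closed sets. On each of them the functions $u_i$ and $h$ are ratios of sections depending polynomially on $s$, with a denominator which is never the zero section.*

*Proof.* Fix $J$ as in (4). For any $s\in W^{p+1}$ define
$$\sigma_i=(S^m\ell_J)(s_i)\in H^0(mA),$$
$$\gamma=\sum_{i=0}^p(-1)^i\sigma_i\,d\sigma_0\wedge\dots\wedge\widehat{d\sigma_i}\wedge\dots\wedge d\sigma_p,\qquad j=\ell_J(\gamma).$$
Here $\gamma$ is a global section of $\Omega_X^p(m(p+1)A)$, and $j\in H^0((b-1)A)$. Both are polynomials of degree $p+1$ in $s$.

Let $O_J\subset W^{p+1}$ be the open set where $j\ne0$. On it $\sigma_0\ne0$. Every frame lies in some $O_J$, since we may choose $J$ with $\ell_J(du)\neq0$.

Consider the following sections of $mbA$:
$$\tau_i=\sigma_ij^m\quad(0\le i\le p),\qquad\tau_{p+1}=\sigma_0^{\,b}.$$
They are polynomials of degree at most $b$ in $s$. For $s\in O_J$ put $u_i=\tau_i/\tau_0$ and $h=\tau_{p+1}/\tau_0$. Then $\gamma=\sigma_0^{p+1}du$. For a frame, these are therefore the functions in its definition. Conversely, the identities $s_0=h(du)^m$ and $s_i=u_is_0$ are equivalent on $O_J$ to
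$$j^ms_i=\sigma_i\gamma^m\qquad(0\le i\le p). \tag{8}$$

To prove 1), resolve the system spanned by the $\tau_i$ and let $M$ be its free part. A general fibre of the resulting morphism has positive $H$-degree. Since $mbA-M$ and $A-H$ are effective,
$$e(s)\le M^p\cdot H^{n-p}\le(M+H)^n\le(mb+1)^nv .$$

To prove 2), observe that $s\in O_J$ is a frame with $e(s)\le e$ exactly when (8) holds and the monomials of degree $e$ in $\tau_0,\dots,\tau_{p+1}$ are linearly dependent. There are at most $(e+1)^{p+1}$ such monomials. Their dependence is expressed by the vanishing of minors of degree at most $b(e+1)^{p+2}$ in $s$. The equations (8) have degree $b-1$.

The frames in $O_J$ with $e(s)=e$ form an open subset of the algebraic set defined by all these equations. Apply Lemma 4.2 and sum over $J$. ∎

The next proposition deduces rigidity from positivity of direct images, a technique due to Maehara [Mae].

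**Proposition 4.4.** *The field $F_s$ is constant on each of the sets of Lemma 4.3(2).*

*Proof.* Any two points of such a set lie in the image of a smooth connected curve $T_0$. Let $T$ be its smooth completion, and write $s(t)$ for the frame at $t\in T_0$. The functions $u_i$ and $h$ become rational functions on $X\times T$. They are regular at the generic point of $X\times\{t\}$ for every $t\in T_0$.

The minors above vanish identically on $T_0$. Hence the field $\mathcal F=\mathbb C(T)(u,h)$ has transcendence degree $p$ over $\mathbb C(T)$.

a) *The general member.* Apply Lemma 3.1 to $\mathcal F$ and the pair $(X\times T,D\times T)$. We obtain a log canonical pair $(\mathcal Y,\Delta)$ with a morphism $g:\mathcal Y\to T$. For a sufficiently divisible multiple $l$ of $m$ put
$$\mathcal E=g_*\mathcal O_{\mathcal Y}(l(K_{\mathcal Y}+\Delta))\otimes\omega_T^{-l}.$$

Let $z$ be a local parameter on $T$ and let $d_X$ denote differentiation along $X$. A local section of $\mathcal E$ has the form $\phi\,(du\wedge dz)^l\otimes dz^{-l}$ with $\phi\in\mathcal F$. We have $du\wedge dz=d_Xu\wedge dz$. So, by Lemma 3.1(3), sending this section to $\phi\,(d_Xu)^l$ defines an injection
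$$\mathcal E\hookrightarrow W^p_l\otimes\mathcal O_T .$$

By the same lemma, the generic fibre of $\mathcal E$ contains the elements $s_is_0^{\,l/m-1}$. Thus $K_{\mathcal Y}+\Delta$ is big on the generic fibre of $g$. After enlarging $l$, the ratios of rational sections of $\mathcal E$ generate $\mathcal F$ over $\mathbb C(T)$.

By Theorem 3.3, $\deg\mathcal E\ge0$. But $\det\mathcal E$ maps nontrivially to a trivial bundle. So it is trivial, and the Plücker coordinates of $\mathcal E$ are constant. The generic fibre of $\mathcal E$ is therefore $V\otimes\mathbb C(T)$ for a subspace $V\subset W^p_l$.

The ratios of elements of $V$ do not depend on $t$. They generate a field $F\subset\mathbb C(X)$ with $F\cdot\mathbb C(T)=\mathcal F$. If $Y$ is a smooth model of $F$, then $\mathcal F=\mathbb C(Y\times T)$ and $\dim Y=p$.

So $\varphi=(u,h)$ is a rational map on $Y\times T$. Since $X\times\{t\}$ dominates $Y\times\{t\}$, this map is regular at the generic point of $Y\times\{t\}$ for each $t\in T_0$. Its restriction $\varphi_t$ dominates a hypersurface of degree $e$. We have $F_{s(t)}\subset F$, and $\deg\varphi_t=[F:F_{s(t)}]$.

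The map $(\varphi,\mathrm{pr}_T)$ is birational onto its image. Hence $\deg\varphi_t=1$ for all but finitely many $t$.

b) *The remaining members.* Let $t_0\in T_0$ and $k=\deg\varphi_{t_0}$. A general line $\Lambda\subset\mathbb C^{p+1}$ has $ke$ preimages under $\varphi_{t_0}$ at which $\varphi$ is regular and $\varphi_{t_0}$ is transverse to $\Lambda$. By the implicit function theorem, $\varphi_t^{-1}(\Lambda')$ has at least $ke$ points for all $(t,\Lambda')$ near $(t_0,\Lambda)$.

Choose such a $t$ with $\deg\varphi_t=1$, and then choose $\Lambda'$ general. There are exactly $e$ preimages. So $k=1$ and $F_{s(t_0)}=F$. ∎

*Proof of Theorem 4.1.* Let $\mathcal S$ be the set of all fields $F_s$, for all $p$ and all frames $s$. By (7), Lemma 4.3 and Proposition 4.4, we have $\#\mathcal S\le(2v)^{cv}$ with $c=c(n)$. It remains to show that every $F\in\mathcal G(X,D)$ belongs to $\mathcal S$.

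By (6), a general $s\in R_m(F)^{p+1}$ has algebraically independent ratios $s_i/s_0$. It is then a frame with $F_s\subset F$. So a dense subset of $R_m(F)^{p+1}$ is covered by the finitely many linear subspaces $R_m(F')^{p+1}$, where $F'\in\mathcal S$ is a subfield of $F$ of transcendence degree $p$.

One of these subspaces must be the whole space. For it $R_m(F')=R_m(F)$, and (6) gives $F'=F$. ∎

**Corollary 4.5.** *If $K_X+D$ is big, of volume $w$, then $\#\mathcal G(X,D)\le(2+w)^{c'w}$, where $c'$ depends only on $n$.*

*Proof.* We may pass to a log resolution and add the exceptional divisors to $D$. This changes neither $w$ nor the spaces $W^p_m$. So we may assume that $m(K_X+D)\sim H+E$, with $H$ free and birational and $E\ge0$. Then $v\le(1+m(n+2))^nw$, and Theorem 4.1 applies. ∎

**Remark 4.6.** The constant $c$ can be read off from $n$ and the integer $m(n)$ in (6), for which we give no value. No bound polynomial in $v$ is possible in Theorem 4.1, even for curves ([Kan]). For fibrations, by contrast, the bound of Theorem 2.2 is polynomial in the degree when $\rho$ is fixed.

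## 5. Compact complex manifolds

The definition of $\mathcal G(X,D)$ makes sense on any connected compact complex manifold, with the field of meromorphic functions in place of $\mathbb C(X)$.

**Theorem 5.1.** *For every connected compact complex manifold $X$ and every snc divisor $D$, the set $\mathcal G(X,D)$ is finite.*

*Proof.* The meromorphic functions on $X$ form the function field of a projective manifold $Z$. Choose a smooth modification $X'\to X$ with a holomorphic algebraic reduction $a:X'\to Z$. Let $D'$ be an snc divisor containing the preimage of $D$.

Choose a divisor $B\subset Z$ containing the critical values of $a$ and the images of the components of $D'$ which do not dominate $Z$. After modifications over $B$, we may assume that $B$ is snc.

Let $s$ be a rational section of $S^l\Omega^p_Z$ whose pull-back is logarithmic on $(X',D')$. Let $G\subset Z$ be a prime divisor, and choose a prime divisor $E\subset X'$ dominating it. At a general point of $E$ the map $a$ has the form (5). So $a^*\Omega^1_Z(\log G)$ is a subbundle of $\Omega^1_{X'}(\log E)$ there, and $s$ is logarithmic along $G$.

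If $G\not\subset B$, then $a$ is a submersion at this point and $E\not\subset D'$. In that case $s$ is regular along $G$.

Hence $s\in H^0(Z,S^l\Omega_Z^p(\log B))$. It follows that $\mathcal G(X,D)\subset\mathcal G(Z,B)$, and the latter set is finite by Theorem 4.1. ∎
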